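\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\title{Throughput Maximization under an Energy Budget:\\ a Reduction to Fixed Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A speed-scalable processor with a limited amount of energy has to complete on time as many jobs as possible, or a set of jobs of maximum weight. The jobs have arbitrary release dates, deadlines and works, and they may be preempted. Angel, Bampis and Chau proved that this problem can be solved in pseudo-polynomial time. We give a short proof of their theorem, with better time and space bounds. In an optimal schedule, each maximal period in which the processor runs above its lowest speed is an independent subproblem, and it can be replaced by a single task that fills the period. What remains is a problem at one fixed speed, which one recurrence over integer times solves.
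\end{abstract}

\section{Introduction}

In the speed-scaling model of Yao, Demers and Shenker~\cite{YDS95}, a processor executes one job at a time, at a speed that it may change at any moment. At speed $v\ge 0$ it performs $v$ units of work and spends $v^\alpha$ units of energy per unit of time, for a constant $\alpha>1$. The input is a set $J=\{J_1,\ldots,J_n\}$ of jobs and an energy budget $E$. Job $J_j$ has a work $p_j\ge1$, a weight $w_j\ge1$, a release date $r_j$ and a deadline $d_j>r_j$, all integers. It is \emph{on time} if all its work is done in its \emph{window} $[r_j,d_j)$, possibly in several pieces. The goal is to maximize the total weight of the jobs on time, using energy at most $E$. This problem is written $1|pmtn,r_j,E|\sum w_jU_j$, or $1|pmtn,r_j,E|\sum U_j$ when all weights are $1$.

We take $\min_j r_j=0$ and put $L=\max_j d_j$, $P=\sum_j p_j$ and $W=\sum_j w_j$. Running times count arithmetic operations, as they do in~\cite{ABC14}: evaluating $v^{\alpha-1}$, and adding or comparing two energies, take one step each.

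\begin{figure}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Weights & Resource & Angel et al.~\cite{ABC14} & This paper\\
\hline
no & time & $O(n^6L^9P^9)$ & $O(n^7L^6P^6)$\\
no & space & $O(nL^6P^6)$ & $O(n^4L^3P^3)$\\
yes & time & $O(n^2W^4L^9P^9)$ & $O(n^4W^3L^6P^6)$\\
\hline
\end{tabular}
\caption{Bounds for the preemptive problem. Since $n\le P$, each new bound implies the old one.}
\label{fig:summary}
\end{figure}

\subsection{Related Works and our Contribution}

At fixed speed, Lawler~\cite{L90} solved preemptive throughput maximization in time polynomial in $n$ and $W$, and Baptiste~\cite{B99} gave a faster algorithm for unit weights. Under an energy budget, Angel et al.~\cite{ABCL13} solved the instances whose release dates and deadlines are in the same order, and showed that the weighted problem is $\mathcal{NP}$-hard. The general pseudo-polynomial algorithm is the main result of Angel, Bampis and Chau~\cite{ABC14}, and we know of no other proof of it. The arXiv version of their paper has a separate result on non-preemptive jobs of equal work, extended to several processors in~\cite{ABCT14}; that problem is not treated here.

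The algorithm of~\cite{ABC14} cuts a schedule at the start and at the end of the job of latest deadline. These times are fractional, and the jobs between them run at different speeds. The proof therefore derives a set of possible fractional times from the algorithm of~\cite{YDS95}. It then uses a characterization of optimal schedules~\cite{BKP07} to describe the lengths of busy periods of mixed speeds, and it records these lengths in an auxiliary table with eight indices.

We avoid these steps by cutting first according to speed. Every maximal period above the lowest speed is solved recursively and offered as a \emph{rigid task}, whose length equals that of its window. Only one speed is then left, so a change of the time unit makes all data integral. Rigidity also prevents a job from being selected twice, with no bookkeeping. Figure~\ref{fig:summary} gives the resulting bounds.

Our contribution is this reduction (Proposition~\ref{prop:G}). The two other ingredients are adapted from earlier work, and we prove both. Lemma~\ref{lem:slow} is a weak form of the known structure of minimum-energy schedules~\cite{YDS95,BKP07}; for a given set of jobs, splitting at a speed threshold is the method of Li, Yao and Yao~\cite{LYY06}. Proposition~\ref{prop:F} removes the task of latest deadline and divides the others by release date. This idea is due to Lawler~\cite{L90} and Baptiste~\cite{B99,B99w}, and is also used in~\cite{ABC14}. We need a version in which tasks have real costs as well as weights.

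Section~\ref{sec:prelim} proves the lemma, Section~\ref{sec:fixed} solves the fixed-speed problem, and Section~\ref{sec:scaling} gives the reduction.

\section{Preliminaries}\label{sec:prelim}

The only scheduling result that we use without proof is the optimality of the earliest deadline first ({\sc edf}) rule~\cite{H74}: if some preemptive schedule on one machine of fixed speed meets all deadlines, then they are also met by always running a released unfinished job of earliest deadline, with ties broken arbitrarily.

For $S\subseteq J$, an \emph{$S$-schedule} completes the jobs of $S$ on time and executes nothing else.

\begin{definition}
Let $\Omega$ be the set of all release dates and deadlines. A \emph{segment} is an interval $[a,b)$ with $a<b$ in $\Omega$. It is a \emph{slot} if $a$ and $b$ are consecutive in $\Omega$. For a segment $I$, let $J(I)$ be the set of jobs whose windows are contained in $I$.
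\end{definition}

\begin{definition}
Let $V=\{i/\ell \mid i=1,\ldots,P;\ \ell=1,\ldots,L\}$.
\end{definition}

\begin{lemma}\label{lem:slow}
Let $I$ be a segment and $S\subseteq J(I)$. There exist an $S$-schedule of minimum energy, a speed $v\in V$ and a possibly empty family of disjoint segments $B\subsetneq I$, called \emph{blocks}, such that each job of $S$ either belongs to $J(B)$ for some block $B$, or is executed entirely outside the blocks at speed $v$.
\end{lemma}

\begin{proof}
Once we fix how much work each job receives in each slot of its window, convexity shows that it is cheapest to use a constant speed in each slot. These amounts of work range over a compact set, so a schedule of minimum energy of this form exists. Let $v\ge0$ be its lowest speed in $I$, and call a slot of $I$ \emph{slow} if its speed is $v$. The blocks are the maximal segments in $I$ that contain no slow slot. They are disjoint and different from $I$.

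Suppose that a job is executed in a slot of a block $B$, at speed $v'>v$, and that its window is not contained in $B$. Then its window contains a slot of $I$ adjacent to $B$, and that slot is slow. Moving a small amount $\varepsilon$ of the job from the first slot to the second changes the energy by $\alpha\,(v^{\alpha-1}-(v')^{\alpha-1})\,\varepsilon+o(\varepsilon)<0$, a contradiction.

Thus each job either belongs to some $J(B)$ or is executed only in slow slots. If there are jobs of the second kind, then $v$ is their total work divided by the total length of the slow slots, so $v\in V$. If there are none, we replace $v$ by any element of $V$.
\end{proof}

\section{The fixed-speed case}\label{sec:fixed}

To keep the two problems apart, we speak here of \emph{tasks}. Task $k\in\{1,\ldots,m\}$ has a window $[r_k,d_k)\subseteq[0,T)$, a length $\tau_k>0$, a weight $w_k\ge0$ and a real cost $c_k$. A set of tasks is \emph{feasible} if one machine can run each of them, with preemption, for $\tau_k$ units of time within its window. For each $u=0,\ldots,W$ we want a cheapest feasible set of total weight $u$.

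In this section all data except the costs are integers, and $d_1\le\cdots\le d_m$. A set \emph{fits} in $[s,t)$ if all its tasks are released in $[s,t)$ and it is feasible for the deadlines $\min(d_k,t)$.

\begin{definition}
For integers $0\le s\le t\le T$, $0\le q\le T$ and $0\le u\le W$, let $F_k(s,t,q,u)$ be the least cost of a subset of $\{1,\ldots,k\}$ that fits in $[s,t)$ and has total length $q$ and total weight $u$. A minimum over an empty set is $+\infty$.
\end{definition}

The cost that we want is $\min_q F_m(0,T,q,u)$. We have $F_0(s,t,0,0)=0$, and the other values of $F_0$ are $+\infty$.

\begin{prop}\label{prop:F}
For $k\ge1$, the value $F_k(s,t,q,u)$ is the minimum of $F_{k-1}(s,t,q,u)$ and of the sums
\[
F_{k-1}(s,x,q_1,u_1)+F_{k-1}(x,t,q_2,u_2)+c_k
\]
over all non-negative integers $x,q_1,q_2,u_1,u_2$ with $q_1+q_2+\tau_k=q$, $u_1+u_2+w_k=u$,
\begin{equation}\label{eq:room}
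s\le r_k\le x\qquad\text{and}\qquad x+q_2+\tau_k\le\min(d_k,t).
\end{equation}
\end{prop}

\begin{proof}
Write $F'$ for this minimum and $e=\min(d_k,t)$.

\medskip\noindent\textbf{The inequality $F_k(s,t,q,u)\le F'$.}
Clearly $F_k\le F_{k-1}$. Given a finite sum, let $S_1$ and $S_2$ attain its first two terms. These sets are disjoint, since $x$ separates their release dates. Schedule $S_1$ in $[s,x)$ and $S_2$ in $[x,t)$. By~\eqref{eq:room}, the interval $[x,e)$ lies in the window of $k$ and has at least $\tau_k$ units of idle time, in which we run $k$. So $S_1\cup S_2\cup\{k\}$ fits in $[s,t)$, with length $q$, weight $u$ and cost equal to the sum.

\medskip\noindent\textbf{The inequality $F'\le F_k(s,t,q,u)$.}
Let $S$ attain $F_k(s,t,q,u)$. If $k\notin S$, its cost is at least $F_{k-1}(s,t,q,u)$. Otherwise, schedule $S$ by always running the released unfinished task of smallest index. This is an {\sc edf} schedule for the deadlines $\min(d_j,t)$, so it meets them. It changes task only at integer times, because the data are integers.

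Let $x$ be the time at which $k$ starts. Let $S_1$ consist of the other tasks of $S$ released before $x$, and $S_2$ of the other tasks of $S$ released at or after $x$. As $k$ has the lowest priority, $S_1$ is finished by time $x$. Hence $S_1$ fits in $[s,x)$ and $S_2$ fits in $[x,t)$. All of $S_2\cup\{k\}$ is executed in $[x,e)$, which gives~\eqref{eq:room} with $q_2$ the total length of $S_2$. So the cost of $S$ is at least one of the sums.
\end{proof}

Running through all choices of $k,s,t,x,q_1,q_2,u_1,u_2$ fills the table in $O(mT^5W^2)$ time and $O(mT^3W)$ space. Optimal sets are recovered by backtracking.

\section{The speed-scaling case}\label{sec:scaling}

We return to the jobs $J_1,\ldots,J_n$.

\begin{definition}
For a segment $I$ and $u=0,\ldots,W$, let $G(I,u)$ be the least energy of an $S$-schedule, over all sets $S\subseteq J(I)$ of total weight $u$.
\end{definition}

The optimal throughput is the largest $u$ with $G([0,L),u)\le E$.

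\begin{definition}
For a segment $I$ and $v\in V$, let $C(I,v,u)$ be the least cost of a feasible set of total weight $u$ among the following tasks:
\begin{itemize}
\item for each job $J_j\in J(I)$, an \emph{ordinary task} with window $[r_j,d_j)$, length $p_j/v$, weight $w_j$ and cost $p_jv^{\alpha-1}$;
\item for each segment $B\subsetneq I$ and each $u'$ with $G(B,u')<+\infty$, a \emph{rigid task} with window $B$, length $|B|$, weight $u'$ and cost $G(B,u')$.
\end{itemize}
\end{definition}

The length and the cost of an ordinary task are the time and the energy that its job takes at speed $v$. A rigid task, if selected, occupies the whole of its window.

\begin{prop}\label{prop:G}
For every segment $I$ and every $u$,
\[
G(I,u)=\min_{v\in V}C(I,v,u).
\]
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1,yscale=0.5,font=\small]
\draw[fill=black!15] (2,0)--(2,2)--(3,2)--(3,3)--(4,3)--(4,1.6)--(5,1.6)--(5,0)--cycle;
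\draw[fill=black!15] (7,0) rectangle (9,2.2);
\draw[fill=black!15] (2,-2) rectangle (5,-1);
\draw[fill=black!15] (7,-2) rectangle (9,-1);
\foreach \x in {0,5,9}{
  \draw (\x,0) rectangle (\x+2,1);
  \node at (\x+1,0.5) {speed $v$};
  \draw (\x,-2) rectangle (\x+2,-1);
  \node at (\x+1,-1.5) {ordinary};
}
\foreach \x in {3.5,8}{
  \node at (\x,0.5) {block};
  \node at (\x,-1.5) {rigid};
}
\end{tikzpicture}
\caption{The speed of a schedule in $I$ (top) and the corresponding tasks (bottom).}
\label{fig:reduction}
\end{figure}

\begin{proof}
Write $G'$ for the right-hand side, and see Figure~\ref{fig:reduction}.

\medskip\noindent\textbf{The inequality $G(I,u)\le G'$.}
Take a schedule of a set of tasks attaining $C(I,v,u)$. Wherever an ordinary task runs, execute its job at speed $v$. Replace each rigid task, of window $B$ and weight $u'$, by a schedule attaining $G(B,u')$.

No job is supplied by two tasks. Indeed, a job has only one ordinary task, so one of the two would be rigid. That task would occupy the entire window of the job, leaving no time in which the other could execute it. We have therefore completed distinct jobs of $J(I)$ on time, with total weight $u$ and energy $C(I,v,u)$.

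\medskip\noindent\textbf{The inequality $G'\le G(I,u)$.}
Let $S$ attain $G(I,u)$, and take the schedule, the speed $v$ and the blocks of Lemma~\ref{lem:slow}. Inside a block $B$, this schedule is an $(S\cap J(B))$-schedule. It thus spends at least $G(B,u')$ there, where $u'$ is the weight of $S\cap J(B)$. Replace this part by the rigid task of window $B$ and weight $u'$. The remaining jobs run outside the blocks at speed $v$; replace them by their ordinary tasks. The result is a feasible set of tasks of weight $u$ and cost at most $G(I,u)$.
\end{proof}

\begin{theorem}
The problem $1|pmtn,r_j,E|\sum w_jU_j$ can be solved in $O(n^4W^3L^6P^6)$ time and $O(n^2W^2L^3P^3)$ space. In particular, $1|pmtn,r_j,E|\sum U_j$ can be solved in $O(n^7L^6P^6)$ time and $O(n^4L^3P^3)$ space.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:G} to the $O(n^2)$ segments in order of increasing length, so that the costs of the rigid tasks are known when they are needed. (If $I$ is a slot, there are no rigid tasks.) Each segment gives at most $LP$ fixed-speed instances, one for each $v=i/\ell$, with $m=O(n^2W)$ tasks each. Multiplying all times by $i$ turns the lengths into the integers $p_j\ell$ and $i|B|$, and the horizon into $T=iL\le LP$. One run of the algorithm of Section~\ref{sec:fixed} then gives $C(I,v,u)$ for all $u$. The total time is
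\[
O\bigl(n^2\cdot LP\cdot n^2W\,(LP)^5\,W^2\bigr)=O(n^4W^3L^6P^6).
\]

We keep one table $F$ at a time, in $O(n^2W^2L^3P^3)$ space. With each finite $G(I,u)$ we store an optimal speed and an optimal set of tasks. This set has $O(n)$ members, since its rigid tasks have disjoint windows. The {\sc edf} rule and the replacements in the first half of the proof of Proposition~\ref{prop:G} then produce a schedule of maximum throughput, which has minimum energy among all such schedules. For unit weights, $W=n$.
\end{proof}

When $\alpha$ is an integer, every finite table entry is a multiple of $(L!)^{1-\alpha}$ and is at most $P^\alpha$. The algorithm is then pseudo-polynomial in bit operations as well.

\section{Conclusion}

Preemptive throughput maximization under an energy budget reduces to $O(n^2LP)$ fixed-speed problems, one for each segment and each candidate for its lowest speed. This proves the theorem of Angel, Bampis and Chau, with and without weights. We have kept the fixed-speed algorithm as plain as possible, and a faster one would directly improve the running time. Their question of whether the unweighted problem has a polynomial-time algorithm is not addressed by this argument.

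\end{document}
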